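# Loops with abelian inner mapping groups: counterexamples to the AIM conjecture and a structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The AIM conjecture asserts that if a loop Q has an abelian inner mapping group, then Q modulo its center is a group and Q modulo its nucleus is an abelian group. We disprove both assertions and determine what holds instead. The quotient by the center is always a Moufang loop of class at most two, and the obstruction to the conjecture consists of two alternating multilinear maps of exponent dividing 6. A loop of order n and nilpotency class three with abelian inner mapping group exists if and only if $2^7$ or $3^{15}$ divides n. The smallest counterexample to the conjecture has order $2^{15}$. We also extend Baer's classification of finitely generated abelian inner automorphism groups to loops. No proof uses a computer.

## 1. Introduction

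The multiplication group $\operatorname{Mlt}Q$ of a loop $Q$ is generated by the translations $L_x(y)=xy$ and $R_x(y)=yx$. The inner mapping group $\operatorname{Inn}Q$ is the stabilizer of $1$. We call $Q$ an *AIM loop* if $\operatorname{Inn}Q$ is abelian. We write $Z(Q)$, $N(Q)$ and $Q'$ for the center, nucleus and derived subloop, and "class" means central nilpotency class. Commutators and associators are defined by
$$xy=(yx)[x,y],\qquad (xy)z=(x(yz))[x,y,z].$$

### Previous results

Bruck [2] showed that loops of class at most 2 are AIM loops. Niemenmaa and Kepka [15] showed that finite AIM loops are nilpotent. Csörgő [5] found an AIM loop of order 128 and class 3, and AIM loops of class at least 3 are now said to be of *Csörgő type*.

Drápal and Vojtěchovský [6, 7] constructed many such loops by modifying groups. They proved that their construction gives no example of odd order or of order less than 128, and they left open whether such loops exist. The odd order problem is also recorded as open in [12]. Nagy and Vojtěchovský [13] excluded odd order among Moufang loops.

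The central problem in the area is the following conjecture of Kinyon, published as the Main Conjecture of [11].

> **AIM conjecture.** If $Q$ is an AIM loop, then $Q/N(Q)$ is an abelian group and $Q/Z(Q)$ is a group. In particular, $Q$ has class at most 3.

It has been verified for Moufang, Bol, automorphic and LC loops, among others [11]. Kinyon, Veroff and Vojtěchovský have announced a proof of its last sentence, the *weak* AIM conjecture, which relies on automated deduction [10, 16]. Their project also reduced the seven identities expressing the full conjecture to two. The project pages [16] still treat the full conjecture as open in May 2026.

### New results

**Theorem A.** *The AIM conjecture is false. There are AIM loops of orders $2^{15}$ and $3^{15}$, and a commutative AIM loop of order $3^{16}$, for each of which $Q/Z(Q)$ is not a group and $Q/N(Q)$ is not an abelian group.*

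To describe all possible failures, put
$$\tau(x,y,z)=[x,[y,z]],\qquad \psi(w,x,y,z)=[w,[x,y,z]],\qquad \chi(x,y,z,u,v)=[[x,y,z],u,v].$$
A map is *alternating* if it is skew-symmetric and vanishes when two arguments coincide.

**Theorem B.** *Let $Q$ be an AIM loop, finite or infinite, with center $Z$ and second center $Z_2$.*

1. *$Q/Z$ is a Moufang loop of class at most 2. In particular, $Q$ has class at most 3.*
2. *The terms $\tau,\psi,\chi$ induce alternating $Z$-valued maps on the abelian group $V=Q/Z_2$. The maps $\psi$ and $\chi$ are multilinear. In additive notation,*
$$2\tau=0,\qquad 6\psi=0,\qquad 3\chi=0,$$
$$\tau(w,x+y,z)=\tau(w,x,z)+\tau(w,y,z)+3\psi(w,x,y,z).$$
3. *$Q$ has class at most 2 if and only if $\tau=\psi=\chi=0$. This holds if $Z$ has no element of order 2 or 3, and it holds if $Q$ is generated by two elements.*
4. *The following are equivalent: $Q/Z$ is a group; $Q/N(Q)$ is an abelian group; $\psi=\chi=0$. They hold if $Q$ is generated by three elements.*

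**Theorem C.** *Let $n$ be a positive integer.*

1. *A loop of Csörgő type of order $n$ exists if and only if $2^7\mid n$ or $3^{15}\mid n$.*
2. *A commutative loop of Csörgő type of order $n$ exists if and only if $3^{16}\mid n$.*
3. *A counterexample to the AIM conjecture of order $n$ exists if and only if $2^{15}\mid n$ or $3^{15}\mid n$.*

Thus Csörgő's loop has the least possible order, the least odd order is $3^{15}$, and the converse of Bruck's theorem holds for all loops of order prime to 6.

Another much studied question is which abelian groups occur as inner mapping groups. Particular families have been excluded, such as nontrivial cyclic groups and $\mathbb Z_{p^k}\times\mathbb Z_p$ for $k\ge2$ in finite loops; see [9, 14] and the survey in [7, §1].

**Theorem D.** *A finitely generated abelian group is the inner mapping group of a loop if and only if it is the inner automorphism group of a group.*

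The bound 3 in Theorem B(1) is the result announced in [10]; what we add there is the Moufang property and a short proof by hand. The equivalence of the two halves of the conjecture follows from the reduction in [16], and individual identities below may also occur among that project's machine-derived results. We use none of those results.

## 2. Preliminaries

Maps act on the left. For a loop $Q$, put $G=\operatorname{Mlt}Q$, $H=\operatorname{Inn}Q$ and $Z=Z(Q)$. We use the following standard facts [2, 3].

- The group $H$ is generated by the set $\mathcal S$ of all maps
$$T_x=R_x^{-1}L_x,\qquad L_{x,y}=L_{xy}^{-1}L_xL_y,\qquad R_{x,y}=R_{xy}^{-1}R_yR_x.$$
Hence AIM loops form a variety.
- The center $Z$ is the set of fixed points of $H$. If $z\in Z$, then $L_z=R_z$ is central in $G$.
- Every $G$-invariant partition of $Q$ defines a quotient loop. The groups $G$ and $H$ induce its multiplication group and inner mapping group.

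We need three further families of inner mappings:
$$M_{x,y}=R_y^{-1}L_x^{-1}R_yL_x,\qquad A_{x,y}=R_{xy}^{-1}L_xR_y,\qquad B_{x,y}=L_{yx}^{-1}R_xL_y.$$

**Lemma 2.1.** *The maps $A_{x,y}$ and $B_{x,y}$ fix $x$, and together they generate $H$. If $A_{x,y}=B_{x,y}=1$ for all $y$, then $x\in Z$.*

*Proof.* Evaluation shows that both maps fix $1$ and $x$. They generate $H$ because
$$T_x=A_{x,1},\qquad L_{x,y}=T_{xy}^{-1}A_{x,y}T_y,\qquad R_{y,x}=T_{yx}B_{x,y}T_y^{-1}.$$
The last hypothesis says that $x(uy)=u(xy)$ and $(uy)x=(ux)y$ for all $u,y$. Taking $y=1$ shows that $x$ commutes with every element. Hence
$$(xu)y=(ux)y=(uy)x=x(uy)=u(xy)=u(yx).\qquad\square$$

**Lemma 2.2.** *Let $\phi$ be a function of four variables with values in an abelian group, skew-symmetric in its last two variables. Suppose that*
$$S(a,b,c,d)=\phi(a,b,c,d)-\phi(b,c,d,a)+\phi(c,d,a,b)$$
*is skew-symmetric. Then $\phi$ is skew-symmetric and $3\phi=S$.*

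*Proof.* We have $0=S(a,b,c,d)+S(b,c,d,a)=\phi(a,b,c,d)+\phi(d,a,b,c)$. Thus $\phi$ changes sign under the cyclic shift and under an adjacent transposition. These generate the symmetric group. $\square$

## 3. The counterexamples

Let $U=\mathbb F_p^d$ have basis $e_1,\dots,e_d$, and let $\Lambda=\bigoplus_i\Lambda^i$ be its exterior algebra. In this section, juxtaposition of elements of $\Lambda$ denotes the exterior product. Let $\int\colon\Lambda\to\mathbb F_p$ be the coefficient of $e_1\cdots e_d$.

For $p=3$ and $x,y\in U$, put
$$f_0(x,y)=\sum_{i<j<k}(x_k-y_k)(x_iy_j-x_jy_i)\,e_ie_je_k.$$
Each coordinate is the classical cocycle of a commutative Moufang loop of order 81. (For the use of exterior algebras to construct Moufang loops, see [3, 13].) For $p=2$, put
$$b(x,y)=\sum_{i<j}x_iy_j\,e_ie_j,\qquad q(x)=b(x,x).$$
Then $b(x,y)+b(y,x)=xy$ and $q(x+y)=q(x)+q(y)+xy$.

Consider the following data.

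| Loop | $p$ | $d$ | $Y$ | $f(x,y)$ | $\rho(x,y)$ | Order |
|---|---|---|---|---|---|---|
| $Q_1$ | 3 | 5 | $\Lambda^3$ | $f_0(x,y)$ | $-xy$ | $3^{16}$ |
| $Q_2$ | 3 | 4 | $\Lambda^2\oplus\Lambda^3$ | $f_0(x,y)-xy$ | $x-xy$ | $3^{15}$ |
| $Q_3$ | 2 | 4 | $\Lambda^2\oplus\Lambda^3$ | $b(x,y)+q(x)y$ | $x+q(x)$ | $2^{15}$ |

In each case define a product on $U\times Y\times\mathbb F_p$ by
$$(x,m,s)(y,n,t)=\Big(x+y,\ \ m+n+f(x,y),\ \ s+t+\int\big(xy\,m+\rho(x,y)\,n\big)\Big).$$
The element $(0,0,0)$ is neutral, and both divisions can be solved uniquely one coordinate at a time. So this is a loop. The loop $Q_1$ is commutative, because $f_0$ is symmetric and $xy(m-n)=yx(n-m)$.

**Proof of Theorem A.** First, in all three cases,
$$f(x,y)+f(x+y,z)-f(y,z)-f(x,y+z)=xyz.\tag{1}$$
Bilinear summands of $f$ contribute zero to the left side. The summand $q(x)y$ contributes $(q(x+y)-q(x)-q(y))z=xyz$. Writing $\omega(x,y)=x_iy_j-x_jy_i$, the $e_ie_je_k$ coordinate of $f_0$ contributes
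$$z_k\,\omega(x,y)+2y_k\,\omega(x,z)+x_k\,\omega(y,z).$$
In characteristic 3 this is the corresponding coordinate of $xyz$. This proves (1).

Every translation has the form
$$(u,w,t)\longmapsto\Big(u+v,\ \ w+\alpha(u),\ \ t+\int\beta(u)w+\gamma(u)\Big).\tag{2}$$
For left translation by $(x,m,s)$ we have $\alpha(u)=m+f(x,u)$ and $\beta(u)=\rho(x,u)$. For right translation we have $\alpha(u)=m+f(u,x)$ and $\beta(u)=ux$.

Maps of the form (2) form a group. Applying first a map with data $v',\alpha',\beta'$ and then one with data $v,\alpha,\beta$ gives the data
$$v+v',\qquad \alpha(u+v')+\alpha'(u),\qquad \beta(u+v')+\beta'(u).$$
Inner mappings have $v=0$. Composing in both orders shows that two maps with $v=v'=0$ commute if and only if
$$\int\beta(u)\alpha'(u)=\int\beta'(u)\alpha(u)\quad\text{for all }u\in U.\tag{3}$$
The functions $\gamma,\gamma'$ play no role in this condition.

For the generators in $\mathcal S$, the functions $\alpha$ and $\beta$ depend only on the first coordinates $x,y$ of the subscripts. By (1), they are:

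| Map | $\alpha(u)$ | $\beta(u)$ |
|---|---|---|
| $R_{x,y}$ | $xyu$ | $ux+(u+x)y-u(x+y)=xy$ |
| $L_{x,y}$ | $-xyu$ | $\rho(y,u)+\rho(x,y+u)-\rho(x+y,u)=-xy$ |
| $T_x$ | $f(x,u)-f(u,x)$ | $\rho(x,u)-ux$ |

The pair $(\alpha(u),\beta(u))$ in the last row is $(0,0)$ in $Q_1$ and $(xu,x)$ in $Q_2$. In $Q_3$ it is
$$\big(xu+q(x)u+xq(u),\ \ x+q(x)+xu\big).$$

In $Q_1$ and $Q_2$, every generator has constant $\beta$ and $\alpha(u)=\beta u$. So (3) reads $\int\beta\beta'u=\int\beta'\beta u$. If $\beta$ or $\beta'$ lies in $\Lambda^2$, they commute. Otherwise both have degree 1 and both integrals vanish.

In $Q_3$ the algebra $\Lambda$ is commutative, and every generator satisfies
$$\alpha(u)\equiv\beta(u)(u+q(u))\pmod{\Lambda^4}.$$
Since $\beta(u)\Lambda^4=0$, both sides of (3) equal $\int\beta(u)\beta'(u)(u+q(u))$. Thus all three loops are AIM loops.

Finally, identify $e_i$ with $(e_i,0,0)$. An inner mapping sends $(0,w,t)$ to $(0,w,t+\int\beta(0)w)$. By (1), the associator $[e_1,e_2,e_3]$ has the form $(0,e_1e_2e_3,*)$.

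- In $Q_1$ this associator is moved by $R_{e_4,e_5}$, so it is neither nuclear nor central.
- In $Q_2$ and $Q_3$ it is moved by $T_{e_4}$, so it is not central. The commutator $[e_1,e_2]=(0,e_1e_2,*)$ is moved by $R_{e_3,e_4}$, so it is not nuclear.

Both assertions of the conjecture therefore fail in each loop. $\square$

## 4. Abelian normal subgroups of the multiplication group

From now on $Q$ is an arbitrary AIM loop. The stabilizer $G_x=L_xHL_x^{-1}$ of each $x\in Q$ is abelian. Put $J_x=\langle H,G_x\rangle$, and let $K_x$ be the largest normal subgroup of $G$ contained in $J_x$. The structure theory rests on the next lemma.

**Lemma 4.1.** *For every $x\in Q$:*

1. *$G/K_x$ is the multiplication group of a quotient of $Q$ in which $x$ is central;*
2. *$K_x$ is abelian.*

*Proof.* Write $J=J_x$ and $K=K_x$. Since $H\le J$, the sets $gJ(1)$ with $g\in G$ form a $G$-invariant partition. The kernel of the action on it is $K$. In the corresponding quotient loop, $L_xHL_x^{-1}$ fixes the neutral element, so $H$ fixes $x\backslash1$. Thus $x\backslash1$ is central there, and so is $x$. This proves part 1.

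Let $C$ be the centralizer of $K$ in $G$. It is normal, so its orbits define another quotient loop. Every element of $H\cap G_x$ centralizes both $H$ and $G_x$, hence lies in $C$. In particular, $A_{x,y},B_{x,y}\in C$ for all $y$. By Lemma 2.1, $x$ is central in this second quotient as well. Therefore $G_x$ stabilizes the block $C(1)$, whose stabilizer is $CH$. We obtain
$$K\le J\le CH.$$
The group $K\cap H$ centralizes both $C$ and $H$. Hence $K\cap H\le Z(K)$.

By part 1, the inner mappings $T_x$, $M_{x,y}$ and $M_{y,x}$ lie in $K$, hence in $Z(K)$. So modulo the normal subgroup $Z(K)$, the translation $L_x$ equals $R_x$ and commutes with every $R_y$ and every $L_y$. It follows that $G_x\le Z(K)H$, and so $K\le Z(K)H$. Thus
$$K=Z(K)(K\cap H)=Z(K).\qquad\square$$

## 5. An alternative ring

For $k\in\mathcal S$ and $u\in Q$, define $k_u=gkg^{-1}$, where $g\in G$ satisfies $g(1)=u$. This does not depend on $g$, because $H$ is abelian.

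By Lemma 4.1, the maps $T_x,L_{x,y},R_{x,y}$ lie in the abelian normal subgroup $K_x$. So the conjugates of a given $k\in\mathcal S$ commute with one another. Hence $u\mapsto k_u$ extends to a homomorphism from the additive group of the loop ring,
$$\pi_k\colon(\mathbb ZQ,+)\to G,\qquad\text{with}\quad \pi_k(gr)=g\,\pi_k(r)\,g^{-1}\quad(g\in G).\tag{4}$$
The subgroup $I=\bigcap_{k\in\mathcal S}\ker\pi_k$ is $G$-invariant, hence a two-sided ideal. Put
$$\mathcal A=\mathbb ZQ/I.$$
The action of $G$ and the maps $\pi_k$ descend to $\mathcal A$. We use the same letter for an element of $Q$ and its image in $\mathcal A$. Let $X_x$ be the $G$-submodule of $\mathcal A$ generated by $x-1$.

**Lemma 5.1.**

1. *The map $Q\to\mathcal A$ induces a multiplicative embedding of $Q/Z$.*
2. *$K_x$ acts trivially on $X_x$.*
3. *For $h,k\in\mathcal S$ and $r\in\mathcal A$,*
$$\pi_k((h-1)r)=\pi_h((k-1)r).\tag{5}$$

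*Proof.* We have $u-1\in I$ if and only if $L_u$ centralizes $H$. This forces $H$ to fix $u=L_u(1)$, and it holds whenever $u\in Z$. Since $u-v=L_v((v\backslash u)-1)$, part 1 follows.

As $L_x$ is central modulo $K_x$, we have $\pi_k(x-1)=L_xkL_x^{-1}k^{-1}\in K_x$. Hence $\pi_k(X_x)\le K_x$ for every $k$. Since $K_x$ is abelian, (4) gives part 2.

For part 3 we may take $r=u\in Q$. Put $\alpha=k_uk^{-1}$ and $\beta=h_uh^{-1}$, which lie in $K_u$. From $h_uk_u=k_uh_u$ and $hk=kh$ we get
$$\beta\cdot h\alpha h^{-1}=\alpha\cdot k\beta k^{-1}.$$
Since $K_u$ is abelian, $h\alpha h^{-1}\alpha^{-1}=k\beta k^{-1}\beta^{-1}$. These are the two sides of (5), because $(h-1)u=(h-1)(u-1)$ and likewise for $k$. $\square$

We write ring commutators and associators with round brackets:
$$(a,b)=ab-ba,\qquad (a,b,c)=(ab)c-a(bc).$$

**Lemma 5.2.** *The ring $\mathcal A$ is alternative, that is, its associator is alternating. For $x,y\in Q$ and $r\in\mathcal A$,*
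$$(T_x-1)r=(x,r),\qquad (R_{x,y}-1)r=(r,x,y)=-(L_{x,y}-1)r.\tag{6}$$
*Moreover, $L_u$ fixes $(k-1)u$ for all $u\in Q$ and $k\in\mathcal S$.*

*Proof.* Let $\xi\in X_x$ and $y,z\in Q$. The expressions $(y,\xi)$, $(y,z,\xi)$, $(y,\xi,z)$ and $(\xi,y,z)$ are obtained by applying to $\xi$ the operators
$$L_y-R_y,\qquad L_{yz}-L_yL_z,\qquad R_zL_y-L_yR_z,\qquad R_zR_y-R_{yz}.$$
The action on $X_x$ factors through $G/K_x$, the multiplication group of a loop in which $x$ is central. This gives the first of the following rules. The second follows from it by setting $y=1$ or $z=1$.

- **(a)** In these expressions, replacing $y$ by $xy$, or $z$ by $xz$, applies $L_x$ to the value.
- **(b)** A commutator or associator with one entry $x$ and another entry in $X_x$ is zero.

Fix an element of $Q$ in one position of the associator, and let $F$ be the resulting biadditive function of the other two entries. It vanishes if either entry is $1$. By (b), $F(x,x)=F(x,x-1)=0$ for all $x\in Q$.

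For $x,y\in Q$ we have $xy-y\in X_x$ and $xy-x\in X_y$. So $\xi=xy-x-y+1$ lies in $X_x\cap X_y$. By (a) and (b), $F(xy,\xi)=L_xF(y,\xi)=0$. Using (b) again,
$$0=F(xy,xy)=F(xy,x)+F(xy,y)=F(y,x)+F(x,y).$$
Since $Q$ spans $\mathcal A$, the associator is alternating.

Next apply (a) with $\xi=x-1$, and then (b). This gives
$$L_x(y,x)=(xy,x)=(y,x),\qquad L_x(x,y,z)=(x,xy,z)=(x,y,z).$$
Both elements lie in $X_x$, where $R_x$ acts as $L_x$. By skew-symmetry, a ring commutator or associator of elements of $Q$ is therefore fixed by $L_u$ and $R_u$ for each of its entries $u$. Also, $L_{xy}$ and $R_{xy}$ fix $(x,y,z)$, since they act on $X_x$ as $L_xL_y$ and $L_xR_y$.

Now (6) follows by applying to elements of $Q$ the operators
$$T_x-1=R_x^{-1}(L_x-R_x),$$
$$R_{x,y}-1=R_{xy}^{-1}(R_yR_x-R_{xy}),\qquad L_{x,y}-1=L_{xy}^{-1}(L_xL_y-L_{xy}).$$
The last assertion follows from (6) and the preceding paragraph. $\square$

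**Lemma 5.3.** *On $\mathcal A$ we have $(h-1)(k-1)=0$ for all $h,k\in H$. Also $6(a,b,c)=0$ for all $a,b,c\in\mathcal A$.*

*Proof.* Since $H$ is abelian, (6) shows that all the operators $r\mapsto(a,r)$ and $r\mapsto(r,b,c)$, with $a,b,c\in\mathcal A$, commute. For the first assertion it suffices to show that the product of any two of them is zero.

*Step 1: mixed products.* Put
$$P(a,b,c,d)=(a,(b,c,d))=((a,b),c,d).$$
The two expressions together show that $P$ is skew-symmetric. We use the Kleinfeld function [4]
$$\kappa(a,b,c,d)=(ab,c,d)-b(a,c,d)-(b,c,d)a.$$
Every ring satisfies
$$(ab,c,d)-(a,bc,d)+(a,b,cd)=a(b,c,d)+(a,b,c)d.$$
As the associator is alternating, this gives
$$\begin{aligned}&\kappa(a,b,c,d)-\kappa(b,c,d,a)+\kappa(c,d,a,b)\\&\quad=P(a,b,c,d)-P(b,c,d,a)+P(c,d,a,b)-P(d,a,b,c)=4P(a,b,c,d).\end{aligned}$$
By Lemma 2.2, $\kappa$ is skew-symmetric and $3\kappa=4P$. On the other hand,
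$$\begin{aligned}2\kappa(a,b,c,d)&=\kappa(a,b,c,d)-\kappa(b,a,c,d)\\&=((a,b),c,d)+(a,(b,c,d))-(b,(a,c,d))=3P(a,b,c,d).\end{aligned}$$
Thus $8P=6\kappa=9P$. So $P=0$, and then $\kappa=3\kappa-2\kappa=0$.

*Step 2: two associators.* Fix $d,e\in\mathcal A$ and put $\delta(r)=(r,d,e)$. Since $\kappa=P=0$, the map $\delta$ is a derivation that kills commutators. It commutes with the associator operators, so
$$\delta(a,b,c)=(\delta a,b,c)+(a,\delta b,c)+(a,b,\delta c)=3\,\delta(a,b,c).$$
In an alternative ring, direct expansion gives
$$3(a,b,c)=(ab,c)+(bc,a)+(ca,b).\tag{7}$$
The right side is killed by $\delta$. Hence $\delta(a,b,c)=0$.

*Step 3: two commutators.* The function $D(a,b,c)=(a,(b,c))$ is symmetric in $a,b$ and skew-symmetric in $b,c$. So $D(a,b,c)=-D(b,c,a)$. Applying this three times gives $2D=0$, and $D$ is therefore symmetric. Subtracting from (7) the same identity with $a$ and $b$ interchanged, we get
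$$6(a,b,c)=((a,b),c)+((b,c),a)+((c,a),b)=D(a,b,c).\tag{8}$$
It remains to show that every $\pi_k$ kills $D(y,u,v)=6(y,u,v)$ for $y,u,v\in Q$.

Suppose $k$ is one of the maps $L_{s,t}$ or $R_{s,t}$. Then (5), (6) and Step 1 give
$$\pi_k(D(y,u,v))=\pi_{T_y}\big((k-1)(u,v)\big)=1.$$

For the remaining generators write $\pi_x=\pi_{T_x}$. By (5), $\pi_x((y,r))$ is symmetric in $x,y$ for every $r$. Apply $\pi_x$ to the identity
$$(y,uv)=(y,u)v+u(y,v)-3(y,u,v),$$
which holds in every alternative ring. The image of the left side is symmetric in $x,y$. By (4), so are the images of the first two terms on the right. Hence $\pi_x((y,u,v))^3$ is symmetric in $x,y$.

But (5) also gives
$$\pi_x((y,u,v))=\pi_{R_{u,v}}((x,y)),$$
and this element is inverted when $x$ and $y$ are interchanged. Therefore $\pi_x((y,u,v))^6=1$. Both sides of (8) thus vanish. $\square$

**Proof of Theorem B(1).** The loop $Q/Z$ embeds multiplicatively in an alternative ring, so it satisfies the Moufang identities.

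By Lemma 5.3, the map $h\mapsto h-1$ is a homomorphism from $H$ to the additive group of operators on $\mathcal A$. So the last assertion of Lemma 5.2 extends to all $h\in H$. For $u\in Q$ we obtain, in $\mathcal A$,
$$u\backslash h(u)=L_u^{-1}\big(u+(h-1)u\big)=1+(h-1)u.\tag{9}$$
The right side is fixed by $H$. By Lemma 5.1(1), this means $u\backslash h(u)\in Z_2$. Thus $H$ acts trivially on $Q/Z_2$, which is therefore an abelian group. $\square$

## 6. The three obstructions

Write the abelian groups
$$V=Q/Z_2,\qquad W=Q'Z/Z\le Z_2/Z,\qquad Z$$
additively. Let $\mathbf c(x,y)$, $\mathbf a(x,y,z)$ and $d_h(u)$ be the images in $W$ of $[x,y]$, $[x,y,z]$ and $u\backslash h(u)$.

Since $Q/Z$ has class at most 2, these depend only on the images of $x,y,z,u$ in $V$. The map $\mathbf c$ is alternating, the values of $\mathbf c$ and $\mathbf a$ generate $W$, and $d_{hk}=d_h+d_k$. From the definitions,
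$$\begin{aligned}d_{T_x}(u)&=\mathbf c(x,u),&d_{R_{x,y}}(u)&=\mathbf a(u,x,y),\\ d_{M_{x,y}}(u)&=\mathbf a(x,u,y),&d_{L_{x,y}}(u)&=-\mathbf a(x,y,u).\end{aligned}\tag{10}$$

The next lemma is known for all Moufang loops of class 2 (see [8]). We include a proof in our setting.

**Lemma 6.1.** *The map $\mathbf a$ is alternating and trilinear, $6\mathbf a=0$, and*
$$\mathbf c(x+y,z)=\mathbf c(x,z)+\mathbf c(y,z)+3\mathbf a(x,y,z).\tag{11}$$

*Proof.* Apply (9) to $h=R_{x,y}^m$ with $m\in\mathbb Z$. It shows that the image of $m\,\mathbf a(u,x,y)$ in $\mathcal A$ is $1+m(u,x,y)$. By Lemmas 5.1–5.3, $\mathbf a$ is alternating and $6\mathbf a=0$.

Rebracketing $((wx)y)z$ to $w(x(yz))$ in two ways gives
$$\mathbf a(w+x,y,z)+\mathbf a(w,x,y+z)=\mathbf a(w,x,y)+\mathbf a(w,x+y,z)+\mathbf a(x,y,z).$$
This says that
$$\phi(w,x,y,z)=\mathbf a(w+x,y,z)-\mathbf a(w,y,z)-\mathbf a(x,y,z)$$
satisfies Lemma 2.2 with $S=0$. So $\phi$ is skew-symmetric and $3\phi=0$. It is also symmetric in $w,x$, so $2\phi=0$. Hence $\phi=0$.

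Finally, pass from $(xy)z$ to $z(xy)$ through $x(yz)$, $x(zy)$, $(xz)y$ and $(zx)y$. Adding the five corrections gives (11). $\square$

For $k\in H$ and $n\in Q'$, put $\langle k,n\rangle=n\backslash k(n)\in Z$. Since $G$ commutes with central translations, this is additive in $k$ and depends only on $nZ$. So it defines a map $H\times W\to Z$. If $\langle k,n\rangle=0$ for all $k$, then $n=0$ in $W$.

**Lemma 6.2.** *This pairing is biadditive. For all $h,k\in H$ and $u\in Q$,*
$$\langle h,d_k(u)\rangle=\langle k,d_h(u)\rangle.\tag{12}$$

*Proof.* Let $E$ be the kernel of the action of $G$ on $Q/Z$. Each $e\in E$ is the product of the central translation $L_{e(1)}$ and an element of $H$. So $E$ centralizes $H$, and being normal it centralizes the normal closure $H^G$.

The orbits of $H^G$ define a quotient loop with trivial inner mapping group, so $Q'\subseteq H^G(1)$. It follows that $e(m)=m\,e(1)$ for $e\in E$ and $m\in Q'$.

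For $n\in Q'$, the map $e=L_n^{-1}kL_nk^{-1}$ lies in $E$, and $e(1)=\langle k,n\rangle$. Hence for $m\in Q'$,
$$k(nm)=n\cdot e(k(m))=(nm)\,\langle k,m\rangle\,\langle k,n\rangle.$$
This proves biadditivity.

It now suffices to prove (12) for $h,k\in\mathcal S$. Put $v=u\backslash1$. Then $k_v=L_u^{-1}kL_u$ sends $1$ to $n=u\backslash k(u)$. Therefore the permutation
$$\pi_k((h-1)v)=k_v^{-1}hk_vh^{-1}$$
sends $1$ to $k_v^{-1}(n\langle h,n\rangle)=\langle h,d_k(u)\rangle$. Now apply (5). $\square$

By (12), the homomorphism $\langle k,\cdot\rangle$ on $W$ is determined by the function $d_k$. By (10) and Lemma 6.1, the maps $L_{x,y}$, $M_{x,y}$ and $R_{x,y}^{-1}$ therefore give the same homomorphism. Commutators and associators with an entry $n\in Q'$ are central, so we obtain
$$[x,n]=\langle T_x,n\rangle,\qquad [n,x,y]=-[x,n,y]=[x,y,n]=\langle R_{x,y},n\rangle.\tag{13}$$

**Proof of Theorem B(2).** Equations (10), (12) and (13) give
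$$\begin{aligned}\tau(x,y,z)&=\langle T_x,\mathbf c(y,z)\rangle=\langle T_y,\mathbf c(x,z)\rangle,\\ \psi(w,x,y,z)&=\langle T_w,\mathbf a(x,y,z)\rangle=\langle R_{y,z},\mathbf c(w,x)\rangle,\\ \chi(x,y,z,u,v)&=\langle R_{u,v},\mathbf a(x,y,z)\rangle=\langle R_{y,z},\mathbf a(x,u,v)\rangle.\end{aligned}\tag{14}$$
In particular, all three maps are defined on $V$.

The map $\tau$ is symmetric in its first two variables and alternating in its last two. As in Step 3 of Lemma 5.3, $2\tau=0$, and so $\tau$ is alternating.

The map $\psi$ is alternating in $x,y,z$ and in $w,x$. The map $\chi$ is alternating in $x,y,z$ and in $x,u,v$. Both are therefore alternating. Both are additive in $x$, hence multilinear. From $6\mathbf a=0$ we get $6\psi=0$.

Pairing (11) with $T_w$ gives the stated formula for $\tau$. Pairing it with $R_{u,v}$ gives
$$3\chi(x,y,z,u,v)=\psi(x+y,z,u,v)-\psi(x,z,u,v)-\psi(y,z,u,v)=0.\qquad\square$$

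**Proof of Theorem B(3) and (4).** The loop $Q$ has class at most 2 if and only if $W=0$, that is, if and only if the pairing vanishes. By (14), this means $\tau=\psi=\chi=0$. All three maps are killed by 6, so they vanish if $Z$ has no element of order 2 or 3.

Likewise, $Q/Z$ is a group if and only if $\mathbf a=0$, which by (14) means $\psi=\chi=0$.

The nucleus is normal with an abelian group as quotient if and only if it contains $Q'$. By (13), this means $\langle R_{x,y},W\rangle=0$ for all $x,y$. By (14), this again means $\psi=\chi=0$.

An alternating multilinear map in $r$ variables vanishes on an abelian group with fewer than $r$ generators. So $\psi=\chi=0$ if $Q$ has three generators. In that case $\tau$ is trilinear, and it vanishes if $Q$ has two generators. $\square$

## 7. The possible orders

**Proof of Theorem C.** For existence, take direct products of cyclic groups with $Q_1$, $Q_2$, $Q_3$ and with Csörgő's loop of order $2^7$ [5].

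Conversely, let $Q$ be a finite loop of Csörgő type. Then $|V|\,|W|\,|Z|$ divides $|Q|$. Let $\phi$ be the first nonzero map in the list $\chi,\psi,\tau$, and let $r\in\{5,4,3\}$ be its number of variables. By Theorem B, $\phi$ is alternating and multilinear. Choose $x_1,\dots,x_r$ with $\phi(x_1,\dots,x_r)\ne0$.

The values of the pairing generate a subgroup $\Gamma\le Z$ of exponent dividing 6. So there are a prime $p\in\{2,3\}$ and a homomorphism $\lambda\colon\Gamma\to\mathbb F_p$ with $\lambda\phi(x_1,\dots,x_r)\ne0$. In particular, $p$ divides $|Z|$. The homomorphism
$$V\to\mathbb F_p^r,\qquad v\mapsto\big(\lambda\phi(x_1,\dots,x_{i-1},v,x_{i+1},\dots,x_r)\big)_{i=1}^r$$
is onto, so $p^r$ divides $|V|$.

To bound $W$, note that if an $s\times s$ matrix $(\lambda\langle k_i,n_j\rangle)$ is invertible, then $W$ maps onto $\mathbb F_p^s$. Below, all tuples of indices are increasing, and *monomial* means having exactly one nonzero entry in each row and column. The entries are read off from (14).

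*Case $\phi=\chi$.* Here $p=3$. Use the ten maps $R_{x_i,x_j}$ as rows and the ten elements $\mathbf a(x_k,x_l,x_m)$ as columns. An entry is nonzero exactly when the two index sets are complementary. The matrix is monomial, so $3^{5+10+1}=3^{16}$ divides $|Q|$.

*Case $\phi=\psi$.* Use as rows the four maps $T_{x_i}$ and the six maps $R_{x_i,x_j}$. Use as columns the four elements $\mathbf a(x_j,x_k,x_l)$ and the six elements $\mathbf c(x_k,x_l)$. Both diagonal blocks are monomial. The block pairing the maps $R_{x_i,x_j}$ with the associators is zero, because $\chi=0$. So the matrix is invertible, and $p^{4+10+1}=p^{15}$ divides $|Q|$.

*Case $\phi=\tau$.* Here $p=2$. The three maps $T_{x_i}$ and the three elements $\mathbf c(x_j,x_k)$ give a monomial matrix. So $2^{3+3+1}=2^7$ divides $|Q|$.

This proves part 1. A commutative loop has $\tau=\psi=0$, so it falls under the first case. A counterexample to the AIM conjecture falls under one of the first two cases, by Theorem B(4). This proves parts 2 and 3. $\square$

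The proof also shows that the structure found in [7] for one construction is shared by all examples of the least order.

**Corollary 7.1.** *Let $Q$ be a loop of Csörgő type of order 128. Then its associator subloop equals $Z$ and has order 2, and $K=Q/Z$ is a group with $K'=Z(K)$ of order 8. So $K$ is one of the ten groups listed in [7].*

*Proof.* Only the third case above can occur, and it forces $|V|=|W|=8$, $|Z|=2$ and $W=Z_2/Z$. Since $\psi=\chi=0$, the loop $Q/Z$ is a group. The loop $Q$ is not a group, because AIM groups have class at most 2. $\square$

## 8. Which abelian groups are inner mapping groups

Write a nontrivial finitely generated abelian group as
$$\mathbb Z_{n_1}\oplus\dots\oplus\mathbb Z_{n_r},\qquad n_i\ne1,\quad n_i\mid n_{i+1},\quad \mathbb Z_0=\mathbb Z.$$
Baer [1] proved that it is the inner automorphism group of a group if and only if $r\ge2$ and $n_{r-1}=n_r$. We show that this condition is also necessary for loops. Put $H^m=\{h^m:h\in H\}$.

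**Lemma 8.1.** *If $H^m$ fixes $x$, then $A_{x,y}^m=B_{x,y}^m=1$ for all $y$.*

*Proof.* Apply Theorem B(3) and (4) to subloops. They show that $[u,v]$ is central in the subloop generated by $u,v$, and that $[u,v,w]$ is central in the subloop generated by $u,v,w$. Hence
$$T_u^m(v)=v[u,v]^m,\qquad T_v^m(u)=u[u,v]^{-m},$$
$$R_{v,w}^m(u)=u[u,v,w]^m,\qquad M_{u,w}^m(v)=v[u,v,w]^m,\qquad L_{u,v}^m(w)=w[u,v,w]^{-m}.$$
Since $H^m$ fixes $x$, every commutator or associator with an entry $x$ has trivial $m$th power. By the same formulas, so do the maps $T_x$, $R_{x,y}$, $L_{y,x}$, $M_{x,y}$ and $M_{y,x}$. Finally, $H$ is abelian and
$$A_{x,y}=R_{x,y}T_xM_{x,y}^{-1},\qquad B_{x,y}=L_{y,x}T_x^{-1}M_{y,x}.\qquad\square$$

**Proof of Theorem D.** The inner mappings of a group are its inner automorphisms, which gives one direction.

For the other, suppose that $H=\operatorname{Inn}Q$ is a nontrivial finitely generated abelian group violating Baer's condition. Put $n_0=1$, so that $n_{r-1}\ne n_r$. If $n_r=0$, let $m=n_{r-1}$; then $H^m\cong\mathbb Z$. Otherwise let $m=n_r/p$ for a prime $p$ dividing $n_r/n_{r-1}$; then $H^m\cong\mathbb Z_p$.

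By Lemma 2.1, some map $g$ of the form $A_{x,y}$ or $B_{x,y}$ has $g^m\ne1$. Let $j$ be the index of $\langle g^m\rangle$ in $H^m$, so $j=1$ in the finite case. In both cases $H^{mj}=\langle g^m\rangle$ and $g^{mj}\ne1$. Since $g$ fixes $x$, so does $H^{mj}$. Lemma 8.1 gives $g^{mj}=1$, a contradiction. $\square$
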